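\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem*{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Class Numbers]{Class Numbers for Unipotent Radicals of Parabolics in type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}.

\medskip

A conjecture going back to [G. Higman, Enumerating $p$-groups I, Proc. London Math. Soc. 10 (1960), 24--30] predicts that the unitriangular group over $\FF_q$ has a number of conjugacy classes which is polynomial in $q$. In [S. M. Goodwin and G. R\"ohrle, Pacific J. Math. 245 (2010), 47--56] it was asked whether this holds for the unipotent radical of every parabolic subgroup of $GL_n(q)$, and it was proved when there are at most five blocks.

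Here the answer is shown to be negative, and indeed negative for a proportion of the parabolics of $GL_n$ which tends to $1$. Moreover the number of $\FF_q$-points of any scheme of finite type over $\mathbb Z$ is a linear combination over $\mathbb Q(q)$ of these class numbers. As a consequence Conjecture 1 of [A. Evseev, Conjugacy classes in parabolic subgroups of general linear groups, J. Group Theory 12 (2009), 1--38] is false. The Borel case, which is Higman's conjecture itself, is not decided.

The equations of the scheme are obtained as minors on a linear subvariety defined by labelled lines joining boxes, in the language of [Y. Fittouhi and A. Joseph, Weierstrass sections for parabolic adjoint action in type $A$, arXiv:2001.00447]. They are carried into the nilradical by means of sheaves on the blown-up plane.

\section{Definitions}\label{1}

Throughout $\FF$ is the field with $q$ elements. We write $[1,n]$ for $\{1,\ldots,n\}$ and $(n)_q$ for $(q^n-1)/(q-1)$. The words ``almost all $q$'' allow finitely many exceptions.

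\subsection{Class Numbers}\label{1.1}

\subsubsection{}\label{1.1.1}

A composition $d=(d_1,\ldots,d_l)$ of $n=|d|$ is a sequence of positive integers with sum $n$. It defines a flag $0=A_0\subset\cdots\subset A_l=A=\FF^n$ of co-ordinate subspaces with $\dim A_i/A_{i-1}=d_i$. Let $P_d$ be its stabilizer in $GL_n(q)$ and $\mathfrak p_d$ the Lie algebra of $P_d$. The nilradical $\mathfrak m_d$ consists of the matrices sending each $A_i$ into $A_{i-1}$, and $U_d=1+\mathfrak m_d$ is the unipotent radical.

Let $k(G)$ be the class number of a finite group $G$, that is its number of conjugacy classes. Let $C_d$ be the set of commuting pairs in $\mathfrak m_d$. By Burnside's lemma
$$|C_d|=|U_d|\,k(U_d).\eqno{(1)}$$

\subsubsection{}\label{1.1.2}

Our subject is the following \cite[Question 1.1]{GR}.

\medskip

\textbf{Question.} For fixed $d$, is $k(U_d)$ a polynomial in $q$?

\medskip

For $d=(1^n)$ this is Higman's conjecture \cite{H}, verified for $n\leq13$ in \cite{VA} and for $n\leq16$ in \cite{PS}. The answer is positive for $l\leq5$ by \cite[Thm. 1.2]{GR}. For recent work on maximal parabolics in other classical types, see \cite{HY}.

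Let $\nu_d$ be the number of $P_d$ orbits of nilpotent elements of $\mathfrak p_d$. Evseev \cite[Conj. 1]{E} conjectured that every $\nu_d$ is a polynomial in $q$. He proved this for $|d|\leq6$, and for two blocks one of which has size $\leq6$.

\subsubsection{}\label{1.1.3}

The closest negative result is due to Halasi and P\'alfy \cite{HP}, who found pattern groups with a non-polynomial class number. Pak and Soffer \cite{PS} showed that the class numbers of pattern groups occur as terms in a sum computing that of a large unitriangular group, and predicted that Higman's conjecture fails. The difficulty is that non-polynomial terms in such a sum might cancel. Again, a pattern group is built from an arbitrary partial order, in which incidence conditions can be recorded. A parabolic offers only a list of integers.

\subsubsection{}\label{1.1.4}

A function of a prime $p$ is called PORC (polynomial on residue classes) if, for some modulus, it agrees with a polynomial for almost all $p$ in each residue class. We shall show that $k(U_d)$ is seldom even PORC. The precise results are stated in Section \ref{6}.

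\subsection{The Span}\label{1.2}

Identify two rational-valued functions of $q$ if they agree for almost all $q$. They then form a vector space over $\mathbb Q(q)$.

\medskip

\textbf{Definition.} $\mathscr S$ is the subspace spanned by the $k(U_d)$, equivalently by the $|C_d|$.

\medskip

Cancellation is avoided by determining what lies in this span. This strategy, and the use of a parameter of variable size to isolate a rank condition (\ref{3.1}), are due to Belkale and Brosnan \cite{BB}, who applied them to graph hypersurfaces.

\subsection{Linear Subvarieties}\label{1.3}

Fittouhi and Joseph \cite[4.2]{FJ} specify a linear subvariety $e+V$ of a nilradical by joining boxes with lines. Some lines carry a $1$ and the others carry the co-ordinates of $V$. A minor evaluated on $\mathbf 1+e+V$ is read off from the composite lines, so by choosing the lines one prescribes its value. They also show that the weights of certain lines carrying a $1$ are independent \cite[4.3]{FJ}, so that a torus can normalise the corresponding entries.

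In \cite{FJ} the minors become co-ordinate functions, and this gives a Weierstrass section. In Section \ref{2}, which is written in the same language, minors become the equations of a given scheme. In Section \ref{5} a similar normalisation is used to pass from one counterexample to most parabolics. Sections \ref{3} and \ref{4}, which connect minors with class numbers, contain the main new construction.

\section{Labelled Lines and their Consequences}\label{2}

The results of this section are a form of the universality of incidence conditions, which goes back to von Staudt and Mn\"ev \cite{M}, and for point counts to \cite{BB}. We prove the version that is needed.

\subsection{Separation}\label{2.1}

Let $I$ be a finite set of boxes and $\mathscr L$ a set of lines $(i,j)$ forming a forest on $I$. Let $(\FF^\times)^I$ act on a finite set $Z$. For each $(i,j)\in\mathscr L$, let $z_{i,j}:Z\to\FF^\times$ be a function such that $z_{i,j}(t.z)=t_it_j^{-1}z_{i,j}(z)$.

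\begin{lemma} $|Z|$ is $(q-1)^{|\mathscr L|}$ times the number of points at which every $z_{i,j}$ equals $1$.
\end{lemma}

\begin{proof} Removing leaves one at a time shows that $t\mapsto(t_it_j^{-1})$ maps the torus onto $(\FF^\times)^{\mathscr L}$. Hence all fibres of $(z_{i,j}):Z\to(\FF^\times)^{\mathscr L}$ have the same size.
\end{proof}

\subsection{Composite Lines}\label{2.2}

The next lemma is the evaluation of \cite[4.2.5]{FJ} between two columns of height one, except that several composite lines are allowed. As a statement on determinants it is due to Valiant \cite{V}.

\begin{lemma} Let $f\in\mathbb Z[y_1,\ldots,y_n]$ be non-zero. There is a square matrix $M_f$, with entries among $0,1,y_1,\ldots,y_n$, whose determinant is $\pm f$.
\end{lemma}

\begin{proof} Write $f$ as a sum of monomials with coefficients $\pm1$, allowing repetitions. For each monomial join a first box to a last box by a chain of at least two lines, passing through new boxes. Label these lines by the factors of the monomial and by $1$'s. Take their number to be even if the sign is $+$ and odd otherwise.

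Number the boxes by $[1,N]$ so that all lines go from left to right, and let $x$ be the strictly upper triangular matrix of labels. The $(1,N)$ entry of $(\mathbf 1+x)^{-1}=\sum(-x)^i$ is the signed sum over composite lines, which is $f$. By Cramer's rule we may take $M_f$ to be $\mathbf 1+x$ with its last row and first column deleted.
\end{proof}

\textbf{Example.} For $f=y^3-2$, take one composite line labelled $y,y,y,1$ and two labelled $1,1,1$.

\subsection{A Section for a Scheme}\label{2.3}

Let $Y\subset\mathbb A^n_{\mathbb Z}$ be defined by a non-empty finite set of non-zero polynomials $f$.

\begin{lemma} There are integers $h,h'$ and a set of minors, independent of $q$, with the following property. The number of $h\times h'$ matrices on which these minors vanish, and which have no zero in the first row or first column, is $(q-1)^{h+h'-1}|Y(\FF)|$.
\end{lemma}

\begin{proof} Let $M(y)$ be the block diagonal matrix formed from the $M_f$ and set
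$$B(y)=\left(\begin{array}{c|ccc|c}1&1&\cdots&1&1\ \cdots\ 1\\ \hline 1&y_1&\cdots&y_n&\\ \vdots&\vdots&&\vdots&M(y)\\ 1&y_1&\cdots&y_n&\end{array}\right).$$
Let $h\times h'$ be its size, and number the rows and columns starting from $0$. Let $e$ have entries $1$ on row $0$ and column $0$, and zero elsewhere. Let $V$ be the space of matrices $(b_{i,j})$ vanishing on that row and column.

On $e+V$ the $2\times2$ minors meeting row $0$ or column $0$ restrict to the functions
$$b_{i,j}-1,\qquad b_{i,j'}-b_{i,j},\qquad b_{i',j}-b_{i,j}.$$
Those of the third kind can be used to make columns $1,\ldots,n$ constant below row $0$. An entry of the lower right block can then be set equal to $0$ by a $1\times1$ minor, to $1$ by a minor of the first kind, or to one of $y_1,\ldots,y_n$ by a minor of the second kind. Thus $\{B(y):y\in\FF^n\}$ is cut out of $e+V$ by minors. Adjoining the minors $\det M_f$ cuts out a copy of $Y(\FF)$.

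Finally take one box for each row and one for each column. The lines defining $e$ form a tree with $h+h'-1$ lines, so Lemma \ref{2.1} applies.
\end{proof}

\subsection{Arrangements}\label{2.4}

Call a family of integers $s_j\in[1,r]$ \textit{spaced} if any two differ by at least $2$. Consider the families of subspaces $H_j\subset\FF^r$, of codimension $s_j$, for which every
$$h_T:=\dim\bigcap_{j\in T}H_j$$
has a prescribed value. When the $s_j$ are spaced, we call the number of these families an \textit{arrangement number}. It is a function of $q$.

\begin{prop} For every scheme $Y$ of finite type over $\mathbb Z$, the function $|Y(\FF)|$ is a $\mathbb Q(q)$-linear combination of arrangement numbers.
\end{prop}

\begin{proof} By stratifying $Y$ we may assume that it is as in \ref{2.3}. The minors of a matrix $B$ are, up to sign, maximal minors of $(\mathbf 1\,|\,B)$. Set $m=h+h'$. Up to the factor $(q-1)^m/|GL_h(q)|$, the matrices of Lemma \ref{2.3} are therefore counted by the families of one-dimensional subspaces $L_1,\ldots,L_m\subset\FF^h$ whose partial sums satisfy certain conditions of dimension. So it is enough to treat the number of such families in which every partial sum has a prescribed dimension.

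Set $s_j=h+2j$ for $0\leq j\leq m$, and $r=h+\sum_{j\geq1}(s_j-1)$. Consider subspaces $W_j$, of dimension $s_j$, which together span $(\FF^r)^*$ and are such that $L_j:=W_0\cap W_j$ has dimension one for $j\geq1$. The $W_j/L_j$ form a direct sum decomposition of $(\FF^r)^*/W_0$. Hence for $T\subset[1,m]$,
$$\dim\sum_{j\in T}W_j=\dim\sum_{j\in T}L_j+\sum_{j\in T}(s_j-1).$$
Given $W_0$ and the $L_j$, the number of choices for the $W_j$ is
$$q^{(h-1)(r-h)}\,|GL_{r-h}(q)|\Big/\prod_{j\geq1}|GL_{s_j-1}(q)|.$$
Thus the required number, multiplied by a non-zero element of $\mathbb Q(q)$, counts families $(W_j)$ subject to conditions on the dimensions of partial sums. Taking $H_j=W_j^\perp$ shows that this is a sum of arrangement numbers.
\end{proof}

\section{Lattices}\label{3}

\subsection{Chains of Submodules}\label{3.1}

Set $R=\FF[[x,y]]$, with maximal ideal $\fa$, and fix $r\geq1$. A \textit{chain} is a finite descending sequence of submodules, starting at $R^r$, whose successive quotients are annihilated by $\fa$.

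\begin{lemma} The number of chains whose successive quotients have prescribed dimensions lies in $\mathscr S$.
\end{lemma}

\begin{proof} Omit zero quotients and let the dimensions be $d_l,\ldots,d_1$, with sum $n$. A pair $(x,y)\in C_d$ makes $A=\FF^n$ an $R$ module. Set $g=\dim A/\fa A$.

Append to $d$ a block of size $N\geq0$. To extend $(x,y)$ to an element of $C_{(d,N)}$ is to choose linear maps $a,b:\FF^N\to A$ with $xb=ya$. Hence
$$|C_{(d,N)}|=\sum_{(x,y)\in C_d}q^{N(n+g)}.$$
Take $N=0,\ldots,n$ and invert a Vandermonde matrix. It follows that the number of pairs in $C_d$ with a given value of $g$ lies in $\mathscr S$.

Now $P_d$ acts freely on the set of pairs in $C_d$ equipped with a surjection of modules $R^r\to A$. Taking inverse images of the $A_i$ identifies the orbits with our chains. By Nakayama's lemma the number of surjections is $q^{rn}\prod_{i=0}^{g-1}(1-q^{i-r})$, which depends only on $g$. Hence the lemma.
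\end{proof}

\subsection{The Blow-up}\label{3.2}

A chain only descends. On the blow-up, multiplication by $\fa$ becomes invertible, and this will let us move in both directions.

\subsubsection{}\label{3.2.1}

Let $X$ be the blow-up of $\operatorname{Spec}R$ at $\fa$, with structure sheaf $\cO$ and exceptional curve $E\cong\mathbb P^1$. Set $\cO(1)=\fa\cO=\cO(-E)$, which has degree $1$ on $E$. We use the standard facts that $H^0(\cO(j))=\fa^j$ for $j\geq0$, that $H^1(\cO(j))=0$ for $j\geq-1$, and that $H^2$ vanishes on coherent sheaves.

\medskip

\textbf{Definition.} A lattice is a coherent subsheaf $F$ of the constant sheaf $(\operatorname{Frac}R)^r$ which equals $\cO^r$ outside $E$.

\medskip

The twists $F(j)$ are again lattices, and $\overline F:=F/F(1)$ is a sheaf of rank $r$ on $E$. One has $H^0(F)\subset H^0(X\setminus E,\cO^r)=R^r$. Writing $\chi$ for Euler characteristic, set
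$$a(F)=\chi(\overline F)-r,\qquad b(F)=\dim R^r/H^0(F)+\dim H^1(F).$$
For lattices $F'\subset F$ the cohomology sequence gives
$$b(F')=b(F)+\chi(F/F').\eqno{(2)}$$

\subsubsection{}\label{3.2.2}

Suppose that $F(t_0)$ is globally generated. Then $H^1(F(t))=0$ for $t\geq t_0-1$. The exact sequence $0\to F(t-1)\to F(t)^{\oplus2}\to F(t+1)\to0$ defined by $x,y$ shows that, for $t\geq t_0$,
$$\fa H^0(F(t))=H^0(F(t+1)),\qquad H^0(F(t))/\fa H^0(F(t))=H^0(\overline F(t)).\eqno{(3)}$$
The last space has dimension $\chi(\overline F(t))$.

\subsubsection{}\label{3.2.3}

The following is a version of the criterion for a module to be contracted from a blow-up, due to Zariski for ideals and to Kodiyalam \cite{K} for modules.

\begin{lemma} Let $K$ be a coherent sheaf on $\mathbb P^1$, generated by a subspace $\Lambda\subset H^0(K)$. Then $\dim(x\Lambda+y\Lambda)\geq\dim\Lambda+\rk K$, with equality only if $\Lambda=H^0(K)$.
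\end{lemma}

\begin{proof} The kernel $S$ of $\Lambda\otimes\cO_{\mathbb P^1}\to K$ has no non-zero sections. So it is a sum of $\dim\Lambda-\rk K$ line bundles of negative degree. One has $\dim(x\Lambda+y\Lambda)=2\dim\Lambda-h^0(S(1))$, and $h^0(S(1))$ is the number of summands of degree $-1$. This gives the inequality. Equality forces $H^1(S)=0$, that is $\Lambda=H^0(K)$.
\end{proof}

\subsection{Walks}\label{3.3}

\subsubsection{}\label{3.3.1}

Let $F(1)\subset F'\subset F$ be lattices, and let the sheaf $Q=F/F'$ on $E$ have rank $\rho$ and Euler characteristic $\chi$. We say that passing from $F$ to $F'$ is a \textit{descent}, and from $F'$ to $F$ an \textit{ascent}, of type $(\rho,\chi)$. There is an exact sequence $0\to Q(1)\to\overline{F'}\to\overline F\to Q\to0$. By this and (2), a descent adds $(\rho,\chi)$ to $(a,b)$.

A \textit{word} is a finite list of instructions, each being to descend or to ascend with a given type. A \textit{walk} for the word is a sequence of lattices $F_0=\cO^r,F_1,\ldots,F_n$ obeying these instructions. The word determines every $a(F_i)$ and $b(F_i)$.

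\subsubsection{}\label{3.3.2}

\begin{lemma} Fix a word consisting of descents. There is $t_0\geq0$, independent of $q$, such that $F(t_0)$ is globally generated whenever $F$ ends a walk for an initial segment of the word.
\end{lemma}

\begin{proof} Let $F(t)$ be globally generated and let $F'$ be obtained by a descent of type $(\rho,\chi)$. Set $K=F'/F(1)$ and $Q=F/F'=\overline F/K$. Since $H^1(\overline F(t))=0$, we have $h^1(K(t))\leq h^0(Q(t))=\rho t+\chi$. So each line bundle summand of $K(t)$ has degree at least $-\rho t-\chi-1$.

Thus $K(t')$ is globally generated for $t'=t+\rho t+\chi+1$. Now $F'(t')$ is an extension of $K(t')$ by $F(t'+1)$, which is globally generated and has no $H^1$. Hence $F'(t')$ is globally generated, and the lemma follows by induction.
\end{proof}

\subsubsection{}\label{3.3.3}

\begin{prop} The number of walks for a given word lies in $\mathscr S$.
\end{prop}

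\begin{proof} An ascent from $F$ to $F'$ of type $(\rho,\chi)$ is the same as a descent from $F$ to $F'(1)$ of type $(r-\rho,\chi(\overline F)-\chi-\rho)$. Twisting the rest of the walk alters the later types in a fixed manner. So we may assume that the word consists of descents.

Take $t_0$ as in \ref{3.3.2}. Choose $t_1\geq t_0$ with $t_1>\chi+(\rho+1)t_0$ for each type $(\rho,\chi)$ in the word. To a walk assign the chain which starts
$$R^r\supset\fa R^r\supset\cdots\supset\fa^{t_1}R^r=H^0(F_0(t_1))$$
and continues, for $i=0,\ldots,n-1$ and $t=t_1+i$, with
$$H^0(F_i(t))\supset H^0(F_{i+1}(t))\supset H^0(F_{i+1}(t+1)).$$
If the descent from $F_i$ has type $(\rho,\chi)$, these two quotients have dimensions
$$\rho t+\chi,\qquad\chi(\overline F_i(t))+\rho.\eqno{(4)}$$
These depend only on the word. By global generation the chain determines the walk. By Lemma \ref{3.1} it remains to show that \textit{every} chain with these dimensions comes from a walk.

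The first $t_1$ steps of such a chain are forced. Suppose that it has reached $N=H^0(F(t))$, where $F=F_i$ ends a partial walk. Let $N'\supset N''$ be the next two terms. By (3), $\Lambda:=N'/\fa N$ is a subspace of $H^0(\overline F(t))$. Let $K(t)$ be the subsheaf it generates, and set $Q=\overline F/K$ and $\rho'=\rk Q$. Since $H^1(K(t))=0$ and $Q(t_0)$ is globally generated,
$$\rho t+\chi=\dim N/N'\geq h^0(Q(t))\geq\rho'(t-t_0).$$
By the choice of $t_1$ this gives $\rho'\leq\rho$.

On the other hand (3) identifies $\fa N/\fa N'$ with $H^0(\overline F(t+1))/(x\Lambda+y\Lambda)$. So Lemma \ref{3.2.3} gives
$$\dim N'/N''\leq\dim N'/\fa N'=\dim\Lambda+\chi(\overline F(t))+r-\dim(x\Lambda+y\Lambda)\leq\chi(\overline F(t))+\rho'.$$
Comparing with (4), equality holds throughout. Thus $\rho'=\rho$, $\Lambda=H^0(K(t))$ and $N''=\fa N'$.

Let $F'$ be the inverse image of $K$ in $F$. Then $N'=H^0(F'(t))$ and $\chi(Q(t))=\rho t+\chi$, so $F'$ is obtained by a descent of the required type. Finally $N''=H^0(F'(t+1))$ by \ref{3.3.2} and (3). This completes the induction.
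\end{proof}

\section{Construction of Arrangements}\label{4}

\subsection{Shapes}\label{4.1}

\subsubsection{}\label{4.1.1}

For each word, form the formal sum of the end points of its walks, counted with multiplicity. Consider a formal linear combination of lattices, given for each $q$. Call it \textit{accessible} if, for almost all $q$, it equals a fixed $\mathbb Q(q)$-linear combination of such sums, all having the same final value of $(a,b)$. By Proposition \ref{3.3.3}, the sum of its coefficients then lies in $\mathscr S$.

Summing over all descents, or over all ascents, of a given type is a linear operator which preserves accessibility. For the type $(0,1)$ denote these operators by $\alpha$ and $\beta$ respectively. They pass to the sublattices and to the overlattices of colength one.

\subsubsection{}\label{4.1.2}

Take $p\in E(\FF)$. Let $\fn=(u,v)$ be the maximal ideal of the regular local ring $\cO_p$, where $u$ is an equation of $E$. The double dual $F^{**}$ of a lattice is a locally free lattice and $F^{**}/F$ has finite length. Let $s_p(F)$ be the dimension of the socle of $(F^{**}/F)_p$.

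By the Koszul complex this socle is isomorphic to $\Tor_1(F_p,\FF)$. Since $F_p$ has projective dimension at most one,
$$\dim F_p/\fn F_p=r+s_p(F).\eqno{(5)}$$
Define the \textit{shape} of $F$ to be the multiset of the non-zero $s_p(F)$, for $p\in E(\FF)$. By (2),
$$\sum_{p\in E(\FF)}s_p(F)\leq\dim F^{**}/F=b(F)-b(F^{**})\leq b(F).\eqno{(6)}$$

\subsubsection{}\label{4.1.3}

The commutator in the next proof is of a kind familiar from \cite{St1} and \cite{N}.

\begin{lemma} In an accessible combination, the part consisting of the lattices of a given shape is accessible.
\end{lemma}

\begin{proof} Two distinct lattices have a common sublattice of colength one exactly when they have a common overlattice of colength one. These are then their intersection and their sum. Hence $\beta\alpha-\alpha\beta$ acts diagonally. By (5) its eigenvalue on $F$ is
$$\sum_{p\in E(\FF)}\big((r+s_p(F))_q-(s_p(F))_q\big)=(r)_q\Big(q+1+\sum_s(q^s-1)\Big),$$
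where $s$ runs over the shape of $F$. Distinct shapes give distinct polynomials in $q$. By (6) the shapes which occur lie in a finite set independent of $q$. So by Lagrange interpolation the required projection is, for almost all $q$, a fixed polynomial in $\beta\alpha-\alpha\beta$ with coefficients in $\mathbb Q(q)$.
\end{proof}

We refer to this projection as \textit{selecting} a shape.

\subsection{Marked Lattices}\label{4.2}

Fix spaced integers $s_1,\ldots,s_m$, with sum $c$. Take distinct points $p_j\in E(\FF)$ and subspaces $H_j\subset\FF^r$ of codimension $s_j$. The local sections of $\cO^r$ whose value at each $p_j$ lies in $H_j$ form a lattice $F$, which we call \textit{marked}. It determines the $p_j$ and the $H_j$, and
$$F_{p_j}\cong\fn^{\oplus s_j}\oplus\cO_{p_j}^{r-s_j}.$$

\begin{lemma}

(i) A lattice is marked if and only if it has $a=0$, $b=c$ and shape $\{s_1,\ldots,s_m\}$.

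(ii) The sum of all the marked lattices is accessible.
\end{lemma}

\begin{proof} (i). Necessity is clear. Conversely these conditions force equality throughout (6). So $F^{**}/F$ is supported at rational points and equals its socle, whilst $b(F^{**})=0$. The latter gives $H^0(F^{**})=R^r$, so $\cO^r\subset F^{**}$.

The determinant of this inclusion has divisor $iE$ for some $i\geq0$, and then $a(F^{**})=-i$. Yet $a(F^{**})=a(F)=0$, since the quotient has finite length. Thus $F^{**}=\cO^r$ and $F$ is marked.

(ii). Select the shape $\{s_1,\ldots,s_m\}$ in $\alpha^c\cO^r$. By (i) just the marked lattices remain. The coefficient of $F$ is the number of composition series of $\cO^r/F$. This is $c!\prod_j\big((1)_q\cdots(s_j)_q/s_j!\big)$, which is independent of $F$.
\end{proof}

\subsection{Measuring an Intersection}\label{4.3}

Fix $T\subset[1,m]$ and set $n=2m-|T|$. In three steps we construct an operator which preserves accessibility and multiplies each marked lattice $F$ by $(h_T)_q$. It is essential that $F$ itself is recovered, so that further subsets $T$ can be treated afterwards.

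\subsubsection{First Step}\label{4.3.1}

Ascend from $F$ with type $(1,-n)$ and select the shape $\{s_1+1,\ldots,s_m+1\}$. Let $F'$ be one of the resulting lattices.

\begin{lemma} One has $F'\cap\cO^r=F$, and $s_{p_j}(F')=s_j+1$ for all $j$.
\end{lemma}

\begin{proof} Set $F_1=F'\cap\cO^r\supset F$. Then $F'/F_1$ is a rank one subsheaf of $\cO^r(-1)/\cO^r=\cO_E(-1)^r$, so it is a line bundle on $E$. It is locally generated by one element, so (5) gives $s_p(F')\leq s_p(F_1)+1$.

In particular the $m$ rational points at which $s_p(F')\geq2$ must be the $p_j$. Therefore
$$c=\sum_j(s_{p_j}(F')-1)\leq\sum_js_{p_j}(F_1)=\dim\cO^r/F_1\leq c.$$
Equality gives both assertions.
\end{proof}

Thus $F'/F\cong\cO_E(-1-n)$. Its embedding in $\cO_E(-1)^r$ is a non-zero $r$-tuple $\sigma$ of binary forms of degree $n$, defined up to a scalar.

\subsubsection{}\label{4.3.2}

Take $p=p_j$ and $s=s_j$. The module $F'_p$ is obtained from $F_p$ by adjoining one generator $g$, with one relation expressing $ug$ as an element of $F_p$. Since the minimal number of generators goes up, that element lies in $\fn F_p$. After subtracting an element of $F_p$ from $g$, we may assume that
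$$ug=vf,\quad\text{with } f\in F_p.\eqno{(7)}$$
Hence $\sigma$ vanishes at $p$. Say that $F'$ is \textit{degenerate} at $p$ if $\sigma$ vanishes there to order at least $2$, equivalently if $f\in\fn\cO_p^r$.

Choose a basis $\varepsilon_1,\ldots,\varepsilon_r$ of $\FF^r$ whose last $r-s$ elements span $H_j$. A minimal set of generators of $F'_p$ is
$$u\varepsilon_i,\ v\varepsilon_i\ \ (i\leq s),\qquad\varepsilon_i\ \ (i>s),\qquad g.$$
Let $\mathcal P$ be the free module on these, its basis being written with square brackets. Let $\tilde f\in\mathcal P$ be a lift of $f$ not involving $[g]$. The module $\mathcal R\subset\mathcal P$ of relations is generated by
$$v[u\varepsilon_i]-u[v\varepsilon_i]\ \ (i\leq s),\qquad u[g]-v\tilde f.\eqno{(8)}$$
These are linearly independent in $\fn\mathcal P/\fn^2\mathcal P$. Consequently $\mathcal R\cap\fn^2\mathcal P=\fn\mathcal R$.

\subsubsection{Second Step}\label{4.3.3}

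Define an operator $\tau_j$ as follows. Apply $\alpha$, and select the shape in which $s_j+1$ has been replaced by $s_j$. Then apply $\beta$, and select the shape $\{s_1+1,\ldots,s_m+1\}$ again.

\begin{lemma} There are $\lambda_0,\lambda_1,\lambda_2\in\mathbb Q(q)$, depending only on $r$ and $s_j$, with $\lambda_0\neq\lambda_1,\lambda_2$, such that the following holds. If $F'$ is not degenerate at $p_j$, then $\tau_jF'=\lambda_0F'$. Otherwise $\tau_jF'$ is $\lambda_1F'$ or $\lambda_2F'$.
\end{lemma}

\begin{proof} Let $F'\supset F_2\subset F_3$ contribute to $\tau_jF'$. Each move alters a single stalk. Since the $s_i$ are spaced, the selections force both moves to take place at $p=p_j$. We work in that stalk, with the notation of \ref{4.3.2}.

We first show that $F_3=F'$. The module $F_3$ needs one more generator than $F_2$, so $\fn F_3=\fn F_2\subset\fn F'$. Take $z\in F_3$ and lift $uz,vz$ to $\xi,\eta\in\fn\mathcal P$. Then $v\xi-u\eta$ lies in $\mathcal R\cap\fn^2\mathcal P=\fn\mathcal R$, so it equals $v\xi'-u\eta'$ with $\xi',\eta'\in\mathcal R$. Since $u,v$ is a regular sequence, $\xi-\xi'\in u\mathcal P$. Thus $uz\in uF'$ and so $z\in F'$. Hence $F_3=F'$.

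It remains to count the $F_2$. Each is the kernel of a non-zero homomorphism $\varphi:F'\to\FF$, defined up to a scalar. The exact sequence
$$\Tor_1(F',\FF)\to\Tor_1(\FF,\FF)=\fn/\fn^2\to F_2/\fn F_2\to F'/\fn F'\to\FF\to0$$
shows that $s_p$ drops by one exactly when the first map has rank $2$. This map sends the relations (8) to
$$\varphi(u\varepsilon_i)v-\varphi(v\varepsilon_i)u\ \ (i\leq s),\qquad\varphi(g)u-\varphi(f)v.$$
View it as a $2\times t$ matrix, where $t=s+1$. It depends linearly on $\varphi\in\FF^{r+t}$. Its entries other than $\varphi(f)$ are independent linear forms, and $\varphi(f)$ is a combination of them exactly when $f\in\fn\cO_p^r$. So the matrices obtained fill the whole space if $F'$ is not degenerate, and a hyperplane if it is.

A non-zero matrix of rank one lies in exactly one of the $q+1$ subspaces $L\otimes\FF^t$, where $L\subset\FF^2$ has dimension one. A hyperplane contains at most one of these subspaces. So the number of matrices of rank $\leq1$ is $q^{t+1}+q^t-q$ in the whole space, and either $q^t+q^{t-1}-q$ or $2q^t-q$ in a hyperplane. Allowing for the size of the fibres, the number of $F_2$ is $\lambda_i=(q^{r+t}-q^{r-t}\mu_i)/(q-1)$, where respectively
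$$\mu_0=q^{t+1}+q^t-q,\qquad\mu_1=q^{t+1}+q^t-q^2,\qquad\mu_2=2q^{t+1}-q^2.$$
Since $t\geq2$, the first differs from the other two.
\end{proof}

The second step consists of applying, for every $j\notin T$, the operator
$$1-\frac{(\tau_j-\lambda_1)(\tau_j-\lambda_2)}{(\lambda_0-\lambda_1)(\lambda_0-\lambda_2)}.$$
This retains, with coefficient $1$, just those $F'$ which are degenerate at $p_j$ for all $j\notin T$.

\subsubsection{}\label{4.3.4}

\begin{lemma} The lattices retained are in bijection with the one-dimensional subspaces of $\bigcap_{j\in T}H_j$.
\end{lemma}

\begin{proof} Set $n_j=1$ for $j\in T$ and $n_j=2$ otherwise, so that $\sum n_j=n$. For a retained lattice, $\sigma$ has degree $n$ and vanishes on the divisor $\sum n_jp_j$. So it is an equation of this divisor multiplied by a constant vector $w\neq0$.

Away from the $p_j$ we have $F=\cO^r$, so there $F'$ is determined by $\FF w$. At $p=p_j$, multiply $g$ and $f$ in (7) by a unit so that $f\equiv v^{n_j-1}w$ modulo $u\cO_p^r$. If $j\in T$, then $f\in F_p$ gives $w\in H_j$. In all cases $g-v^{n_j}w/u\in v\cO_p^r\subset F_p$, and so
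$$F'_p=F_p+\cO_p\,v^{n_j}w/u.\eqno{(9)}$$
Thus $F'$ is determined by $\FF w$.

Conversely take $w\neq0$ in $\bigcap_{j\in T}H_j$. Define $F'$ by (9) at the $p_j$, and as the locally free sheaf $\cO^r+\cO(-1)w$ elsewhere. Since $v^{n_j-1}w\in F_{p_j}$, relation (7) holds and $F'/F\cong\cO_E(-1-n)$. So $F'$ is obtained by an ascent of type $(1,-n)$, has the selected shape, and is degenerate at $p_j$ for $j\notin T$.
\end{proof}

\subsubsection{Third Step}\label{4.3.5}

Descend from $F'$ with type $(1,-n)$ and select the shape $\{s_1,\ldots,s_m\}$. One of the resulting lattices is $F$. Any resulting lattice $F''$ has $a=0$ and $b=c$, so it is marked by Lemma \ref{4.2}(i). Then $F''\subset F'\cap\cO^r=F$ by Lemma \ref{4.3.1}, and comparing colengths gives $F''=F$.

Together the three steps therefore send $F$ to $(h_T)_qF$.

\subsection{}\label{4.4}

\begin{cor} Every arrangement number lies in $\mathscr S$. Hence so does $|Y(\FF)|$, for every scheme $Y$ of finite type over $\mathbb Z$.
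\end{cor}

\begin{proof} Start from the sum of all marked lattices, which is accessible by Lemma \ref{4.2}(ii). The operator of \ref{4.3} has its eigenvalues among $(0)_q,\ldots,(r)_q$. So a polynomial in it over $\mathbb Q(q)$ retains just the lattices with a prescribed value of $h_T$. Do this for every $T$.

The sum of the coefficients of the result lies in $\mathscr S$. It equals the arrangement number multiplied by $(q+1)q\cdots(q+2-m)$, which counts the choices of the $p_j$. The last assertion follows from Proposition \ref{2.4}.
\end{proof}

\section{The Number of Counterexamples}\label{5}

\subsection{A Multiplicity}\label{5.1}

Let $Z$ be a separated scheme of finite type over $\mathbb Z$. By Grothendieck's trace formula and base change \cite[Chap. 4]{Se}, for almost all primes $p$ the number $|Z(\FF_p)|$ is the trace of geometric Frobenius on the virtual representation $\sum(-1)^iH^i_c(Z_{\overline{\mathbb Q}},\overline{\mathbb Q}_\ell)$ of $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$.

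Write the permutation representation on the roots of $y^3-2$ as $1+\pi$, so that $\pi$ is irreducible of dimension $2$. Define $\psi(Z)\in\mathbb Z[t,t^{-1}]$ by letting the coefficient of $t^j$ be the multiplicity of the Tate twist $\pi(-j)$ in the above virtual representation.

By Chebotarev's theorem and the linear independence of irreducible characters, $\psi(Z)$ depends only on the function $p\mapsto|Z(\FF_p)|$. It is additive in that function, and multiplication by $p$ becomes multiplication by $t$. A PORC function is a linear combination of products of a Dirichlet character and a power of $p$. These are traces of one-dimensional representations. So $\psi(Z)=0$ whenever $|Z(\FF_p)|$ is PORC.

View $C_d$ as a scheme over $\mathbb Z$. The scheme $y^3=2$ has $\psi=1$. So Corollary \ref{4.4} implies that $\psi(C_d)\neq0$ for some $d$.

\subsection{A Polynomial in the Block Sizes}\label{5.2}

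For compositions $d=(d_1,\ldots,d_l)$ and $f=(f_1,\ldots,f_k)$, set
$$\binom df=\sum_{i_1<\cdots<i_k}\binom{d_{i_1}}{f_1}\cdots\binom{d_{i_k}}{f_k}.$$

\begin{prop} There is a finite sum $\Phi(d)=\sum_f\gamma_f\binom df$, with $\gamma_f\in\mathbb Z$, which is not identically zero and which vanishes whenever $k(U_d)$ is PORC.
\end{prop}

\begin{proof} Given $(x,y)\in C_d$, join the boxes $i,j\in[1,|d|]$ by a line if $x_{i,j}$ or $y_{i,j}$ is non-zero. Let $C_d^\circ$ be the open subscheme on which no box is isolated. Deleting the isolated boxes gives
$$|C_d|=\sum_f\binom df|C_f^\circ|.\eqno{(10)}$$

Stratify $C_f^\circ$ according to which entries of $x,y$ are non-zero. On each stratum choose a spanning forest, and a non-zero entry for each of its lines. The forest has at least $|f|/2$ lines. Apply Lemma \ref{2.1} to conjugation by the diagonal torus, noting that the points at which the chosen entries equal $1$ again form a scheme over $\mathbb Z$. It follows that $\psi(C_f^\circ)$ vanishes at $t=1$ to order at least $|f|/2$.

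By \ref{5.1} and (10) the $\psi(C_f^\circ)$ are not all zero. Let $j$ be the least of their orders of vanishing, and let $\gamma_f$ be the value of $\psi(C_f^\circ)/(t-1)^j$ at $t=1$. Then $\gamma_f=0$ for $|f|>2j$. By (10), $\Phi(d)$ is the value of $\psi(C_d)/(t-1)^j$ at $t=1$. By (1) it vanishes when $k(U_d)$ is PORC.

Finally choose $f$ with $\gamma_f\neq0$ and $|f|$ minimal. Then $\Phi(f)=\gamma_f\neq0$.
\end{proof}

\subsection{Density}\label{5.3}

\begin{prop} The proportion of the compositions $d$ of $n$ for which $\Phi(d)=0$ tends to $0$ as $n\to\infty$.
\end{prop}

The proof occupies \ref{5.3.1}--\ref{5.3.3}. It uses the density Hales--Jewett theorem \cite{FK}, which states the following. Given a finite set $\mathscr W$ and $\epsilon>0$, every subset of $\mathscr W^h$ of density at least $\epsilon$ contains a combinatorial line, provided $h$ is large enough. A combinatorial line is obtained by fixing some co-ordinates and letting the others, of which there is at least one, run through $\mathscr W$ with a common value.

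\subsubsection{}\label{5.3.1}

Choose $D\geq1$ such that $\gamma_f=0$ for $|f|>D$. Let $\mathscr A$ be the free associative algebra over $\mathbb C$ on generators $X_i$ of weight $i\geq1$, modulo all terms of weight $>D$. Set
$$g(N)=1+\sum_{i\geq1}\binom NiX_i,\qquad g(d)=g(d_1)\cdots g(d_l).$$
The coefficient of $X_{f_1}\cdots X_{f_k}$ in $g(d)$ is $\binom df$. So $\Phi$ may be viewed as a linear form on $\mathscr A$, evaluated at $g(d)$.

Let $G$ be the unipotent group generated by the one-parameter groups $\{g(N)^a:a\in\mathbb C\}$. It is closed and connected, and is a product of finitely many of these groups \cite[7.5]{Hu}. Thus it is the image of a polynomial map
$$(a_1,\ldots,a_K)\mapsto g(N_1)^{a_1}\cdots g(N_K)^{a_K},\eqno{(11)}$$
in which we may take $N_1=1$. The coefficient of $X_1$ is a homomorphism $G\to\mathbb C$ taking $g(d)$ to $|d|$. Let $G_n$ be its fibre over $n$. Since $G$ is irreducible and $\Phi$ is non-zero on it, $\Phi$ vanishes identically on only finitely many of the $G_n$.

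\subsubsection{}\label{5.3.2}

Let $\mathscr W$ be the set of compositions of a large integer $L$. We claim that a polynomial of degree $\leq D$ on $\mathscr A$ which vanishes on $g(\mathscr W)$ vanishes on $G_L$.

Indeed, substitute (11) with $a_1=L-\sum_{i\geq2}N_ia_i$. This parametrises $G_L$, and gives a polynomial in $a_2,\ldots,a_K$ of degree at most some $D'$ independent of $L$. For $L$ large, $a_1\geq0$ on the grid $\{0,\ldots,D'\}^{K-1}$, so the polynomial vanishes on that grid. Hence it is zero. Fix such an $L$.

\subsubsection{}\label{5.3.3}

Identify a composition of $n$ with its set of partial sums in $[1,n-1]$. Choose $\lfloor(n-1)/(L+1)\rfloor$ disjoint intervals of $L+1$ consecutive integers in $[1,n-1]$. Call an interval good if both its ends are partial sums. For a random composition these events are independent, each of probability $1/4$. Given the set of good intervals and the partial sums outside them, their contents are independent and uniformly distributed in $\mathscr W$.

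Suppose that $\Phi$ vanishes on a proportion $\geq\epsilon$ of the compositions of $n$, for infinitely many $n$. For large such $n$, there is a choice of these data with as many good intervals as we please, for which the conditional proportion is $\geq\epsilon/2$. By the theorem quoted there are $k\geq1$ and compositions $c_0,\ldots,c_k$, with $kL+\sum|c_i|=n$, such that
$$\Phi(c_0,w,c_1,w,\ldots,w,c_k)=0,\quad\text{for all }w\in\mathscr W.$$

For $z\in G$ set $\theta(z)=g(c_0)\,z\,g(c_1)\cdots z\,g(c_k)$. This has degree $\leq D$ in $z-1$, since longer products vanish in $\mathscr A$. By \ref{5.3.2}, $\Phi$ vanishes on $\theta(G_L)$.

Now $\theta(zz')=\theta(z)z'^k$ for $z'$ central, and the centre of a unipotent group over $\mathbb C$ is divisible. By induction on the nilpotency class, $\theta:G\to G$ is surjective. Comparing coefficients of $X_1$ gives $\theta(G_L)=G_n$. So $\Phi$ vanishes on infinitely many $G_n$, contradicting \ref{5.3.1}. This proves the proposition.

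\section{The Main Theorem}\label{6}

\subsection{}\label{6.1}

Recall the notation of \ref{1.1.1} and the definition of PORC in \ref{1.1.4}.

\begin{thm}

(i) Let $Y$ be a scheme of finite type over $\mathbb Z$. There are polynomials $c\neq0$ and $c_d$ with integer coefficients, only finitely many being non-zero, such that for every prime power $q$,
$$c(q)\,|Y(\FF_q)|=\sum_dc_d(q)\,k(U_d).$$

(ii) Among the $2^{n-1}$ standard parabolic subgroups of $GL_n$, the proportion for which the class number of the unipotent radical is PORC tends to $0$ as $n\to\infty$. In particular Question \ref{1.1.2} has a negative answer.

(iii) There is a composition $f$ such that $k(U_{(f,1^n)})$ fails to be PORC for every sufficiently large $n$.
\end{thm}

\begin{proof} (i). Corollary \ref{4.4} gives a relation over $\mathbb Q(q)$ for almost all $q$. Clear denominators and multiply by $q-q_0$ for each exception $q_0$.

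(ii). Combine Propositions \ref{5.2} and \ref{5.3}.

(iii). Choose $f$ with $\Phi(f)\neq0$. Then $\Phi(f,1^n)$ is a linear combination of binomial coefficients $\binom nj$, and is non-zero at $n=0$. So it vanishes for only finitely many $n$. Now apply Proposition \ref{5.2}.
\end{proof}

\subsection{}\label{6.2}

\begin{cor} The numbers $\nu_d$ of \ref{1.1.2} are not all polynomials in $q$, so \cite[Conj. 1]{E} is false. Neither are the class numbers $k(P_d)$ all polynomials.
\end{cor}

\begin{proof} Allow zero parts in $d$. Let $\zeta_d(q)$ be the number of commuting pairs of nilpotent elements of $\mathfrak p_d$, divided by $|P_d|$. It counts the isomorphism classes of $R$ modules with a filtration whose quotients have dimensions $d_i$, each weighted by the inverse of its number of automorphisms.

By Burnside's lemma, $k(P_d)$ is the same weighted count for modules over $\FF[x^{\pm1},y^{\pm1}]$. So is $\nu_d$ for modules over $\FF[x^{\pm1},y]$ on which $y$ is nilpotent. Let $\kappa_d$ denote either family. A filtered module decomposes according to its support (compare \cite[Sect. 3]{E}). Hence, for a fixed number of parts,
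$$\sum_d\kappa_dz^d=\prod_\xi\Big(\sum_d\zeta_d(q^{\deg\xi})\,z^{(\deg\xi)d}\Big),$$
where $\xi$ runs over the closed points of $\mathbb G_m^2$ or of $\mathbb G_m$ respectively. The number of closed points of each degree is a polynomial in $q$, and it is non-zero in degree one. So if all the $\kappa_d$ were polynomials, induction on $|d|$ would show that all the $\zeta_d$ are rational functions of $q$.

Let $A$ be an $R$ module of dimension $n>0$. Sum $(-1)^j$ over its filtrations $0=A_0\subsetneq\cdots\subsetneq A_j=A$. By Philip Hall's formula the result is the M\"obius number of its lattice of submodules. This is $(-1)^nq^{n(n-1)/2}$ if $\fa A=0$ and is zero otherwise \cite[3.8--3.10]{St2}. Applying this to each quotient of a filtration expresses $|C_d|/|P_d|$ as a $\mathbb Q(q)$-linear combination of the $\zeta_{d'}$.

Thus every $|C_d|$ would be a rational function of $q$, and so would have $\psi(C_d)=0$. This contradicts \ref{5.1}.
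\end{proof}

\textbf{Remark.} The groups in (iii) of the theorem are normal subgroups of the unitriangular group, of index a fixed power of $q$. Yet we do not know whether $\Phi(1^n)$ is ever non-zero, so Higman's conjecture is left open. The same is true of the case of maximal parabolics \cite[Conj. 3]{E}. The proof of (i) is effective and yields a finite list of compositions containing a counterexample. These compositions are very large, and we have not singled one out.

\section{Index of Notation}\label{7}

Each symbol is listed under the place where it is introduced.

\medskip

\ref{1}. \quad $\FF,\ [1,n],\ (n)_q$.

\ref{1.1.1}. \quad $|d|,\ P_d,\ \mathfrak p_d,\ \mathfrak m_d,\ U_d,\ k(G),\ C_d$.

\ref{1.1.2}. \quad $\nu_d$.

\ref{1.2}. \quad $\mathscr S$.

\ref{2.4}. \quad $s_j,\ H_j,\ h_T$.

\ref{3.1}. \quad $R,\ \fa$.

\ref{3.2.1}. \quad $X,\ E,\ \cO(1),\ \overline F,\ a(F),\ b(F)$.

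\ref{4.1.1}. \quad $\alpha,\ \beta$.

\ref{4.1.2}. \quad $\fn,\ u,\ v,\ s_p(F)$.

\ref{4.3.1}. \quad $\sigma$.

\ref{4.3.3}. \quad $\tau_j$.

\ref{5.1}. \quad $\psi$.

\ref{5.2}. \quad $\binom df,\ \Phi$.

\end{document}
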